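\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{The continuous most informative function conjecture holds for high noise, for low noise, and for small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a random point of an arbitrary product probability space, and let $Y$ be obtained by resampling each coordinate of $X$ independently with probability $1-\rho$. Kramer and Saglam conjectured that, among boolean functions with a given mean $\mu$, functions of one coordinate maximize $I(f(X);Y)$. This strengthens the Courtade--Kumar inequality. We prove the conjecture unless both $\rho$ and $\mu$ lie in $[\delta,1-\delta]$, for an absolute constant $\delta>0$. For $\rho\le 10^{-3}$ we prove it for functions with any finite number of values.
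\end{abstract}

\section{Introduction}

Let $X$ be uniform on $\{0,1\}^n$, and let $Y$ be obtained by flipping each bit of $X$ independently with probability $\epsilon\le 1/2$. Write $h$ for the binary entropy in nats. Courtade and Kumar \cite{CK} conjectured that every boolean $f$ satisfies
\begin{equation}\label{ck}
I(f(X);Y)\le \ln 2-h(\epsilon).
\end{equation}
Samorodnitsky \cite{S} proved this for $\epsilon$ within an absolute constant of $1/2$. In 2026 it was proved for all $\epsilon$ by several groups \cite{C+,KT,MB,KS,O}, and versions for other entropies on the uniform cube followed \cite{O,Yu2,JMW}.

Kramer and Saglam \cite{KS} have proposed a stronger statement. Let $X$ have a product distribution $\pi=\pi_1\otimes\dots\otimes\pi_n$ on any space. To obtain $Y$, independently keep each coordinate with probability $\rho$, and otherwise resample it from $\pi_i$. For uniform bits this is the setting above, with $\rho=1-2\epsilon$. For a boolean $f$ with mean $\mu$, put
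\[
t=1-\rho,\qquad a=\rho+t\mu,\qquad b=t\mu .
\]

\begin{conjecture}[\cite{KS}]\label{conj}
For every product space and every boolean function $f$ with mean $\mu$,
\begin{equation}\label{ks}
I(f(X);Y)\le h(\mu)-\mu h(a)-(1-\mu)h(b).
\end{equation}
\end{conjecture}

The conjecture is stated in \cite{KS} for $[0,1]^n$, which is equivalent by approximation with finite spaces. Every function of one coordinate attains equality. So on $[0,1]^n$ the bound is sharp at every mean, whereas (\ref{ck}) is sharp only at mean $1/2$. The right side of (\ref{ks}) is largest at $\mu=1/2$, where it equals the right side of (\ref{ck}). As far as we know, no dimension-free range of the conjecture has been proved before. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that (\ref{ks}) holds, on every product space, in each of the following cases:
\[
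\rho\le\delta,\qquad\quad \rho\ge 1-\delta,\qquad\quad \min(\mu,1-\mu)\le\delta .
\]
\end{theorem}

For high noise we prove more. Let $Tf(y)=\E[f(X)\mid Y=y]$ and $\Ent(g)=\E g\ln g-\E g\,\ln \E g$. Set
\[
\Gamma(\mu)=\mu a\ln a+(1-\mu)b\ln b-\mu\ln\mu .
\]
The right side of (\ref{ks}) is $\Gamma(\mu)+\Gamma(1-\mu)$.

\begin{theorem}\label{high}
Let $\rho\le 10^{-3}$. On every product space, every boolean $f$ with mean $\mu$ satisfies $\Ent(Tf)\le\Gamma(\mu)$. Consequently, if a function $F$ takes $N$ values, with probabilities $p_1,\dots,p_N$, then
\[
I(F(X);Y)\le\sum_{k=1}^N\Gamma(p_k)\le N\,\Gamma(1/N).
\]
The first inequality is an equality whenever $F$ depends on one coordinate.
\end{theorem}

The case of uniform bits and $N=2$ is the theorem of \cite{S}, with an explicit constant. For balanced functions on the uniform cube, the inequality $\Ent(Tf)\le\Gamma(1/2)$ is the unsymmetrized Courtade--Kumar inequality of \cite{BO}; see \cite{Yu2,JMW} for recent work on it.

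We do not prove Conjecture~\ref{conj} in full. It remains open for $(\rho,\mu)\in[\delta,1-\delta]^2$, apart from the ranges in Theorem~\ref{high} and Remark~\ref{rem}, and our $\delta$ is very small. In particular, we do not reprove (\ref{ck}) at intermediate noise. The proofs use neither (\ref{ck}) nor computer verification.

\medskip\noindent\textbf{Notation.}
We assume $0<\rho<1$ and $0<\mu<1$, since the other cases are equalities. Asymptotic notation hides absolute constants. Put
\[
L=\ln(1/t),\qquad V=\mu(1-\mu),\qquad r=\rho/b,\qquad \Lambda=\ln(a/b)=\ln(1+r).
\]
Let $\Phi_1(s)=s\ln s$ and $\Phi_2(s)=\Phi_1(s)+\Phi_1(1-s)=-h(s)$, and let $B_j(\mu)=\mu\Phi_j(a)+(1-\mu)\Phi_j(b)$. We study the inequalities
\[
\E\,\Phi_j(Tf)\le B_j(\mu),\qquad j=1,2. \tag{$I_j$}
\]
Here $(I_1)$ says that $\Ent(Tf)\le\Gamma(\mu)$, and $(I_2)$ is (\ref{ks}). Adding $(I_1)$ for $f$ and for $1-f$ gives $(I_2)$. Direct calculation gives
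\begin{equation}\label{theta}
\Gamma(\mu)=\mu\,\vartheta(\mu),\qquad \vartheta=\ln t+a\Lambda,\qquad \vartheta'=t\Lambda-\rho/\mu .
\end{equation}
Also $B_j''=2t\big(\Phi_j'(a)-\Phi_j'(b)\big)+t^2\big(\mu\Phi_j''(a)+(1-\mu)\Phi_j''(b)\big)$. Using $b\le\mu\le a$, we get
\begin{equation}\label{B2}
B_1''=t\Big(2\Lambda+\frac1\mu-\frac\rho a\Big),\qquad
0\le B_2''\le t\Big(4L+2\ln\frac1V+\frac1V\Big)\le t\Big(4L+\frac2V\Big).
\end{equation}
In particular $\Gamma''=t\big(2\ln(1+r)-r-\frac r{1+r}\big)\le0$, since $2\ln x\le x-1/x$ for $x\ge1$. Thus $\Gamma$ is concave.

\medskip\noindent\textbf{Brief overview.}
Given a counterexample, we keep the function fixed and vary the \emph{measure} to make the violation as large as possible. We show that the function then becomes a \emph{disjunction}, meaning the indicator of $R_1\cup\dots\cup R_n$, where the event $R_i$ depends only on coordinate $i$. Disjunctions are handled by a second moment argument, and so are sets that are not too small when the noise is high.

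\begin{lemma}\label{large}
If $\rho\le 1/100$ and $r\le1$, then $(I_1)$ holds.
\end{lemma}

\begin{lemma}\label{or}
Let $f$ be a disjunction. If $r\ge1$ and $\mu\le1/4$, or if $r\ge4$ and $\mu\le1/2$, then $(I_1)$ and $(I_2)$ hold.
\end{lemma}

Fix $j$, $\rho$ and a continuous penalty $\Delta:[0,1]\to[0,\infty)$. The penalty is zero except in the proof for small sets. The \emph{excess} of $(f,\pi)$ is $\E\,\Phi_j(Tf)-B_j(\mu)-\Delta(\mu)$. We call $(f,\pi)$ an \emph{extremal counterexample} if:
\begin{itemize}
\item $f$ is monotone on a product of finite chains, and $\pi$ has full support;
\item for every $i$, the mean $\E[f\mid X_i=x]$ is strictly increasing in $x$;
\item the excess is positive, and no product measure on this space gives $f$ a larger excess.
\end{itemize}

\begin{lemma}\label{exist}
If some pair $(f,\pi)$ has positive excess, then an extremal counterexample exists.
\end{lemma}

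\begin{proposition}\label{rigid}
There are absolute constants $c,t_0>0$ with the following property. Put $\mu_*=c\,(\rho/(1+L))^3$. An extremal counterexample with mean $\mu$ is a disjunction in each of these cases:
\begin{enumerate}
\item[(a)] $j=1$, $\Delta=0$, $\rho\le10^{-3}$ and $r>1$;
\item[(b)] $j=2$, $\mu\le\mu_*$, and $\Delta$ has a Lipschitz derivative with $0\le\Delta''(s)\le c\rho t/(s\ln(1/s))$;
\item[(c)] $j=2$, $\Delta=0$, $t\le t_0$ and $\mu_*<\mu\le1/2$.
\end{enumerate}
\end{proposition}

Several ingredients are borrowed. Comparing a function with its restrictions in one coordinate, and bounding the gain by convexity, is the scheme of \cite{CGN,KS}. The convexity we use is the one behind tensorization of $\Phi$-entropies \cite{LO}. Compression to monotone functions appears in \cite{CK}, and related second moment arguments were used on the cube by Yu \cite{Yu1}. First and second variations of an optimizer are familiar from Gaussian noise stability \cite{HT}, where the set is varied instead of the measure.

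\medskip\noindent\textbf{Organization.}
Section~\ref{s2} derives the two theorems from these four claims. Lemmas~\ref{large} and~\ref{or} are proved in Section~\ref{s3}, Lemma~\ref{exist} in Section~\ref{s4}, and Proposition~\ref{rigid} in Section~\ref{s5}.

\section{Proof of Theorems~\ref{main} and~\ref{high}}\label{s2}

We may take $c$ and $t_0$ small enough that $\mu\le\mu_*$ implies $r\ge1$ and $\mu\le1/4$, and that $t\le t_0$ implies $r\ge4$.

\medskip\noindent\textbf{High noise.}
Let $\rho\le10^{-3}$, and suppose that $(I_1)$ fails. Take an extremal counterexample with $\Delta=0$. Lemma~\ref{large} gives $r>1$, so $\mu<\rho/t<1/4$. By Proposition~\ref{rigid}(a) the function is a disjunction, which contradicts Lemma~\ref{or}. The rest of Theorem~\ref{high} follows from the identity $I(F(X);Y)=\sum_k\Ent(T1_{\{F=k\}})$ and the concavity of $\Gamma$.

\medskip\noindent\textbf{Low noise.}
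Let $t\le t_0$, and suppose that $(I_2)$ fails. Take an extremal counterexample with $\Delta=0$. Replacing $f$ by $1-f$ and reversing the chains if necessary, we may assume $\mu\le1/2$. By Proposition~\ref{rigid}(b) or (c) the function is a disjunction, which again contradicts Lemma~\ref{or}.

\medskip\noindent\textbf{Small sets.}
We first need a crude bound. Let $U=f(X)$, and let $A$ be the random set of coordinates that are kept. By the chain rule and the independence of the coordinates,
\[
I(U;Y)\le \E_A\, I(U;X_A)\le\E_A\sum_{i\in A}I(U;X_i\mid X_1,\dots,X_{i-1})=\rho\, h(\mu).
\]
Moreover $-B_2(\mu)\le\mu\ln2+h(t\mu)$, and $h(t\mu)\le t\,h(\mu)+\mu(tL+t)\le t\,h(\mu)+\mu$. Therefore
\begin{equation}\label{crude}
\E\,\Phi_2(Tf)-B_2(\mu)\le-t\,h(\mu)-B_2(\mu)\le2\mu .
\end{equation}

Define $\mu_0=\mu_0(\rho)\in(0,\mu_*/2)$ by
\[
\int_{\mu_0}^{\mu_*/2}\frac{c\rho t}{s\ln(1/s)}\,ds=4 .
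\]
This is possible because the integral diverges at $0$. Let $\Delta(0)=\Delta'(0)=0$, and let $\Delta''$ equal the integrand on $[\mu_0,\mu_*/2]$ and vanish elsewhere. Then $\Delta=0$ on $[0,\mu_0]$, and $\Delta(s)\ge4(s-\mu_*/2)\ge2s$ for $s\ge\mu_*$.

Suppose that $(I_2)$ fails for a function with mean at most $\mu_0$. That function has positive excess, so an extremal counterexample exists for this $\Delta$. By (\ref{crude}) its mean is less than $\mu_*$. Proposition~\ref{rigid}(b) and Lemma~\ref{or} now give a contradiction. So $(I_2)$ holds for $\mu\le\mu_0$, and by symmetry for $\mu\ge1-\mu_0$.

The function $\mu_0(\rho)$ is continuous and positive, so it is bounded below on $[10^{-3},1-t_0]$. Together with the two noise ranges above, this proves Theorem~\ref{main}. \qed

\section{Proof of Lemmas~\ref{large} and~\ref{or}}\label{s3}

Let $f=\sum_k f_k$ be the orthogonal (Efron--Stein) decomposition by degree \cite[Ch.~8]{OD}, and let $W_k=\E f_k^2$. Then $G:=Tf=\sum_k\rho^kf_k$. We compare $G$ with $G^*=\rho f+t\mu$, which equals $a$ where $f=1$ and $b$ where $f=0$. Put
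\[
w=G-G^*=-\sum_{k\ge2}(\rho-\rho^k)f_k,\qquad
\sigma=-\E[fw]=\sum_{k\ge2}(\rho-\rho^k)W_k\ge0,\qquad
\tau=\sum_{k\ge2}\rho^kW_k .
\]
Then
\begin{equation}\label{spec}
\rho\sigma-\E w^2=\sum_{k\ge2}\rho^k(\rho-\rho^k)W_k\ge\rho t\,\tau\ge 0 .
\end{equation}

Let $\varphi(x)=(1+x)\ln(1+x)-x$, and let $D=G^*\varphi(w/G^*)$. We have $\Phi_1(G)=\Phi_1(G^*)+\Phi_1'(G^*)w+D$. Since $\Phi_1'(G^*)=1+\ln b+\Lambda f$ and $\E w=0$,
\begin{equation}\label{breg}
\E\,\Phi_1(G)-B_1(\mu)=\E D-\Lambda\sigma .
\end{equation}
The ratio $\varphi(x)/x^2=\int_0^1\frac{1-s}{1+sx}\,ds$ is decreasing. It equals $1$ at $x=-1$, is less than $0.68$ at $x=-2/3$, and equals $1/2$ at $x=0$. In particular $D\le w^2/a$ where $f=1$.

\begin{proof}[Proof of Lemma~\ref{large}]
We have $\Lambda\ge r/(1+r)=\rho/a$. Since $r\le1$, we also have $\Lambda\ge r\ln2$, so $\Lambda/\rho\ge0.68/b$. Hence $D\le(\Lambda/\rho)w^2$, except possibly at points where $f=0$ and $G<b/3$. At such points $D\le b$.

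These points are rare because the noise operator $T_{2\rho}$, with parameter $2\rho$, preserves positivity. Where $G<b/3$ we have
\[
\sum_{k\ge2}(2^k-2)\rho^kf_k=T_{2\rho}f-2G+\mu>\mu/3 .
\]
For $k\ge2$ and $\rho\le1/16$ we have $(2^k-2)^2\rho^k\le4\rho^2$. Chebyshev's inequality therefore gives $\Pr[G<b/3]\le36\rho^2\tau/\mu^2$. By (\ref{spec}) and (\ref{breg}),
\[
\E\,\Phi_1(G)-B_1(\mu)\le\frac{36\rho^2\tau}{\mu}-\Lambda t\,\tau\le\frac{\rho\tau}{\mu}\,(36\rho-\ln2)\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{or}]
Let $p_i=\Pr[R_i]$. Where $f=0$, the function $w$ is a constant $w_0$, and $\sigma=(1-\mu)w_0$. In particular $w_0\ge0$. Also
\[
b+w_0=1-\prod_i(1-tp_i)\le t\sum_ip_i\le t\ln\frac1{1-\mu}\le\frac b{1-\mu},
\]
so $w_0/b\le\mu/(1-\mu)$. By (\ref{spec}),
\[
\E D\le\frac{\E w^2}{a}+(1-\mu)\frac{w_0^2}{2b}\le\sigma\Big(\frac r{1+r}+\frac{\mu}{2(1-\mu)}\Big).
\]
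The function $\ln(1+r)-r/(1+r)$ is increasing. It exceeds $1/6$ at $r=1$ and $1/2$ at $r=4$. So $\E D\le\Lambda\sigma$ under either hypothesis, and $(I_1)$ holds for $f$.

The function $1-f$ is a product of functions of single coordinates, and so is $T(1-f)$. The ratio $\Ent(g)/\E g$ is additive over such products, so
\[
\Ent(T(1-f))=(1-\mu)\sum_i\vartheta(1-p_i).
\]
By (\ref{theta}), $-s\vartheta'(s)=\rho\,\big(1-\ln(1+r_s)/r_s\big)$ with $r_s=\rho/(ts)$. This is decreasing in $s$. Hence $\lambda\mapsto\vartheta(e^{-\lambda})$ is convex. It vanishes at $0$, so it is superadditive, and $\sum_i\vartheta(1-p_i)\le\vartheta(1-\mu)$. This is $(I_1)$ for $1-f$, and $(I_2)$ follows.
\end{proof}

\begin{remark}\label{rem}
The same comparison gives $(I_2)$ whenever $0.3\le b\le a\le0.7$, and in particular for balanced functions and $\rho\le2/5$. The ratio
\[
\frac{\Phi_2(u)-\Phi_2(v)-\Phi_2'(v)(u-v)}{(u-v)^2}=\int_0^1(1-s)\,\Phi_2''(v+s(u-v))\,ds
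\]
is convex in $(u,v)$. It is less than $4$ at the corners of $[0,1]\times[0.3,0.7]$, hence on the whole rectangle. Since $\Phi_2'(a)-\Phi_2'(b)\ge4\rho$, we get $\E\,\Phi_2(G)-B_2(\mu)\le4\,\E w^2-4\rho\sigma\le0$.
\end{remark}

\section{Proof of Lemma~\ref{exist}}\label{s4}

The operator $T$ is a contraction in $L^1$, and $\Phi_j$, $B_j$, $\Delta$ are uniformly continuous. Approximating $\{f=1\}$ by a finite union of boxes, we may therefore assume that the space is finite. After perturbing the weights to rational numbers and splitting atoms, we may assume that $\pi$ is uniform on $\{1,\dots,N\}^n$.

Fix a coordinate $i$, and let $T'$ be the noise operator on the other coordinates. For a value $x$ of coordinate $i$, let $f_x$ be the corresponding slice of $f$. The corresponding slice of $G=Tf$ is
\begin{equation}\label{slice}
G_x=\rho g_x+t\bar g,\qquad\text{where}\quad g_x=T'f_x,\quad \bar g=\sum_x\pi_i(x)g_x .
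\end{equation}
For $x<x'$, replace $f_x$ and $f_{x'}$ by their minimum and their maximum, respectively. This preserves $\mu$, $\bar g$ and $g_x+g_{x'}$. It does not decrease $|g_x-g_{x'}|$ at any point, because $T'$ preserves positivity. By convexity the excess does not decrease. Each replacement that changes $f$ increases $\E[f(X)\sum_iX_i]$, so after finitely many steps $f$ is monotone.

Now maximize the excess of this $f$ over the compact set of product measures, and delete the values of weight zero. If two values of a coordinate give the same conditional mean, their slices coincide by monotonicity, and we identify them. Every product measure on the resulting space comes from one on the original space, so maximality is preserved. \qed

\section{Proof of Proposition~\ref{rigid}}\label{s5}

Let $(f,\pi)$ be an extremal counterexample. For a fixed coordinate $i$ we use the notation (\ref{slice}), and put $z_x=\E f_x$. Expectations of slices are taken over the other coordinates. Note that $0<G<1$ and $0<\bar g<1$. In each case we shall verify the hypothesis of the following lemma.

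\begin{lemma}\label{gap}
Let $0<\theta<1$. Suppose that in every coordinate each value $x$ other than the least one has $z_x\ge\theta$. If
\[
\mu<\int_0^\theta\frac{\theta-s}{1-s}\,ds,
\]
then $f$ is a disjunction. The integral is at least $\theta^2/2$, and it exceeds $1/2$ when $\theta=0.9$.
\end{lemma}

\begin{proof}
Let $R_i$ be the event that $X_i$ is not the least value. Put $Q_i=\Pr[R_1\cup\dots\cup R_i]$ and $Q_0=0$. Split $\{f=1\}$ according to the first $R_i$ that occurs. This gives
\[
\mu\ge\sum_i\Pr[R_i]\,(\theta-Q_{i-1})_+=\sum_i(Q_i-Q_{i-1})\frac{(\theta-Q_{i-1})_+}{1-Q_{i-1}}\ge\int_0^{Q_n}\frac{(\theta-s)_+}{1-s}\,ds,
\]
since the integrand is nonincreasing. Hence $Q_n<\theta$.

Consider a point at which one coordinate has a non-least value $x$ and all the others are least. If $f$ vanished there, we would have $z_x\le Q_n<\theta$. So $f=1$ at every such point. Since $f$ is monotone and not constant, it is the indicator of $\bigcup_iR_i$. Finally, the integral equals $\theta+(1-\theta)\ln(1-\theta)$.
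\end{proof}

We record how the excess depends on the measure. Write $\Phi=\Phi_j$. If $\pi_i$ is replaced by $\pi_i+\nu$, where $\nu$ has total mass zero, then $\mu$ becomes $\mu+\sum_x\nu(x)z_x$, and $\E\,\Phi(G)$ becomes
\begin{equation}\label{vary}
\sum_x(\pi_i+\nu)(x)\;\E\,\Phi\Big(G_x+t\sum_{x'}\nu(x')g_{x'}\Big).
\end{equation}
Suppose $\Delta=0$, and put $\bar u=\sum_x\pi_i(x)\Phi'(G_x)$. Since $\pi_i$ has full support, the derivative of the excess in the direction $\delta_x-\pi_i$ vanishes:
\begin{equation}\label{first}
\E\,\Phi(G_x)-\E\,\Phi(G)+t\,\E[\bar u\,(g_x-\bar g)]=B_j'(\mu)(z_x-\mu).
\end{equation}
The second derivative in the direction $\delta_x-\delta_{x'}$ is nonpositive:
\begin{equation}\label{second}
2t\,\E\big[(\Phi'(G_x)-\Phi'(G_{x'}))(g_x-g_{x'})\big]+t^2\,\E\big[\Phi''(G)(g_x-g_{x'})^2\big]\le B_j''(\mu)(z_x-z_{x'})^2 .
\end{equation}

We also use the fact that, for $0<\lambda<1$, the function
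\[
K_\lambda(u,v)=\Phi_1(u)-\Phi_1(\lambda u+(1-\lambda)v)-(1-\lambda)(u-v)\Phi_1'(v)
\]
is jointly convex. Indeed $K_\lambda(u,v)=vK_\lambda(u/v,1)$, and $K_\lambda(u,1)$ has second derivative $1/u-\lambda^2/(\lambda u+1-\lambda)>0$.

\subsection*{Case (a)}

Take $\theta=1/20$. Since $r>1$, we have $\mu<\rho/t\le1/999<\theta^2/2$. Let $x'$ be the least value of a coordinate, and let $x$ be any other value. Write $z=z_x$ and $z'=z_{x'}\le\mu$. By Lemma~\ref{gap} it suffices to show that $z\ge1/20$.

Put $\zeta=rz$ and $\zeta'=rz'$. Then $m:=\E G_x=b(1+\zeta)$ and $m':=\E G_{x'}=b(1+\zeta')$. We bound the two expectations in (\ref{second}) from below. By the joint convexity of $(u-v)\ln(u/v)$, the first is at least
\[
(z-z')\ln\frac m{m'}\ge\frac{2\rho(z-z')^2}{m+m'} .
\]
By the Cauchy--Schwarz inequality, the second is at least $(z-z')^2/\mu$. Together with (\ref{B2}), this gives $4\rho/(m+m')\le2\Lambda+\rho/\mu-\rho/a$. Since $\rho/\mu\le r$, we obtain
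\[
\frac{2}{2+\zeta+\zeta'}\le J(r):=\frac{\ln(1+r)}{r}+\frac{r}{2(1+r)} .
\]

The function $J$ is decreasing, because $\ln(1+r)-\frac r{1+r}\ge\frac{r^2}{2(1+r)^2}$. We have $J(1)<0.944$, $J(2)<0.883$ and $J(5)<0.776$. Also $\zeta'\le\rho/t\le1/999$. Hence
\[
\zeta>0.11\ \text{ if } r\ge1,\qquad \zeta>0.26\ \text{ if } r\ge2,\qquad \zeta>1/2\ \text{ if } r\ge5 .
\]
For $r\le5$ these bounds give $z=\zeta/r>1/20$. It remains to rule out the case $\zeta>1/2$, $z<1/20$. In this case $\mu/z=\rho/(t\zeta)<0.003$.

Replacing $\pi_i$ by $\delta_x$ does not increase the excess, so $\E\,\Phi_1(g_x)-B_1(z)\le\E\,\Phi_1(G)-B_1(\mu)$. Combining this with (\ref{first}),
\[
\E\,\Phi_1(g_x)-\E\,\Phi_1(G_x)-t\,\E[\bar u\,(g_x-\bar g)]\le\beta:=B_1(z)-B_1(\mu)-B_1'(\mu)(z-\mu).
\]
Every slice of $G$ is at least $t\bar g$, and the slices average to $\bar g$. So $-L\le\bar u-\Phi_1'(\bar g)\le0$. Also $g_x-\bar g\ge-\bar g$. The left side above is therefore at least $\E K_\rho(g_x,\bar g)-tL\mu$. By Jensen's inequality and $tL\le\rho$,
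\begin{equation}\label{Kb}
K_\rho(z,\mu)-\beta\le\rho\mu .
\end{equation}

We now bound the same quantity from below. Let $a_z$ and $\Lambda_z$ be the values of $a$ and $\Lambda$ at mean $z$. From $B_1=\Phi_1+\Gamma$ and (\ref{theta}),
\[
K_\rho(z,\mu)-\beta=z(a\Lambda-a_z\Lambda_z)+(z-\mu)b\Lambda-m\ln(m/\mu).
\]
The middle term is positive. For the other terms we use
\[
a\Lambda\ge\rho\Lambda,\qquad a_z\Lambda_z\le\rho\Lambda_z+\rho,\qquad \Lambda-\Lambda_z\ge\ln\frac{\rho z}{\mu a_z},\qquad m=\rho z\Big(1+\frac1\zeta\Big),\qquad \frac m\mu\le1+\zeta .
\]
These give
\[
K_\rho(z,\mu)-\beta\ge\rho z\Big[\ln\frac1{a_z}-1-\ln\Big(1+\frac1\zeta\Big)-\frac{\ln(1+\zeta)}{\zeta}\Big].
\]
Since $a_z\le0.051$ and $\zeta>1/2$, the bracket is at least $\ln(1/0.051)-1-\ln3-2\ln(3/2)>0.06$. This contradicts (\ref{Kb}), because $\mu<0.003z$.

\subsection*{An inequality for cases (b) and (c)}

We shall choose $\theta>\mu$. In a fixed coordinate let $S=\{x:z_x<\theta\}$, and let $q=\pi_i(S)\ge1-\mu/\theta$. The set $S$ contains the least value, and we must show that it contains no other. Suppose that $|S|\ge2$.

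From now on $x$ and $x'$ are independent samples from $\pi_i$ conditioned on $S$, and a tilde denotes the average over $x$. Put $\xi_x=z_x-\tilde z$. This random variable has mean zero and is not constant.

Move all the mass of $S$ to $x$. This does not increase the excess. Now average (\ref{vary}) over $x$. By Jensen's inequality, the terms indexed by values outside $S$ do not decrease on average. With $B=B_2+\Delta$, we obtain
\begin{equation}\label{avg}
q\,\E_x\E\Big[\Phi_2\big(G_x+tq(g_x-\tilde g)\big)-\Phi_2(G_x)\Big]\le\E_xB(\mu+q\xi_x)-B(\mu).
\end{equation}
In both cases we show that (\ref{avg}) is false.

\subsection*{Case (b)}

Take $\theta=2\sqrt\mu$, so that $\mu<\theta^2/2$ and $1-q\le\sqrt\mu/2$. Put $\rho'=\rho+tq$ and $\lambda=\rho/\rho'$. The two arguments of $\Phi_2$ in (\ref{avg}) are
\[
k_x=\tilde G+\rho'(g_x-\tilde g)\qquad\text{and}\qquad G_x=\lambda k_x+(1-\lambda)\tilde G .
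\]
By convexity, the summand $\Phi_1(1-s)$ of $\Phi_2(s)$ makes a nonnegative contribution to the left side of (\ref{avg}). The summand $\Phi_1(s)$ contributes $q\,\E_x\E K_\lambda(k_x,\tilde G)$. Put $\tilde m=\E\tilde G=\rho\tilde z+t\mu\le\mu$. By the joint convexity of $K_\lambda$, inequality (\ref{avg}) implies $\E_x\Psi(\xi_x)\le\Psi(0)$, where
\[
\Psi(\xi)=q\,[\Phi_1(k)-\Phi_1(m)]-B(s),\qquad k=\tilde m+\rho'\xi,\quad m=\tilde m+\rho\xi,\quad s=\mu+q\xi .
\]
To reach a contradiction, it suffices to show that $\Psi'(\xi)-\Psi'(0)$ has the sign of $\xi$ for $-\tilde z<\xi<\theta$.

Differentiating twice,
\[
\frac{\Psi''(\xi)}{tq^2}=\frac{\rho'}k+\frac{\rho\tilde m}{km}-\frac{B''(s)}t .
\]
We have $\rho's-qk=\rho(\mu-q\tilde z)\ge0$, so $\rho'/k\ge q/s$. Let $M=\ln(1/\mu)$. Since $s\le3\sqrt\mu$, (\ref{B2}) and the hypothesis on $\Delta$ give
\[
s\Big(\frac{B''(s)}t-\frac{\rho'}k\Big)\le(1-q)+s\Big(4L+2\ln\frac1s+4\Big)+\frac{c\rho}{\ln(1/s)}
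=O\Big(\sqrt\mu\,(1+L+M)+\frac{c\rho}M\Big).
\]
Since $\mu\le\mu_*$, we have $\sqrt\mu\,M(1+L+M)=O(\mu^{1/3}(1+L))=O(c^{1/3}\rho)$. So for a small enough absolute constant $c$ we have $q\ge1/2$, $M\ge1$, $\ln(1+\theta/\mu)\le M$, and
\[
\frac{\Psi''(\xi)}{\rho tq^2}\ge\frac{\tilde m}{km}-\frac1{10Ms} .
\]

For $\xi<0$ we have $\tilde m/(km)\ge1/k\ge q/s$, so $\Psi''(\xi)>0$. For $\xi>0$ we have $km\le(\tilde m+\xi)^2$. Integrating, and using $\ln(1+v)\le\frac v{1+v}(1+\ln(1+v))$ with $v=\xi/\mu$, we get
\[
\frac{\Psi'(\xi)-\Psi'(0)}{\rho tq^2}\ge\frac{\xi}{\tilde m+\xi}-\frac{\ln(1+\xi/\mu)}{5M}
\ge\frac{\xi}{\mu+\xi}\Big(1-\frac{1+M}{5M}\Big)>0 .
\]
This completes case (b).

\subsection*{Case (c)}

Take $\theta=0.9$, so that $q\ge4/9$. The constant $c$ is now fixed, and $L$ is as large as we wish. Since $\mu_*<\mu\le1/2$, we have $1/V=O(L^3)$.

We first show that every slice of $G$ has small entropy, however small its weight is. The excess is positive, so $\E h(G)<-B_2(\mu)\le h(t)=O(tL)$. By (\ref{B2}) and $B_2'(1/2)=0$, we also have $|B_2'(\mu)|=O(tL)$. Every slice of $G$ lies between $t\bar g$ and $1-t(1-\bar g)$. Therefore
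\[
-L-\ln\frac1{\bar g}\le\bar u\le L+\ln\frac1{1-\bar g}.
\]
Since $-\bar g\le g_x-\bar g\le1-\bar g$, this gives $\bar u\,(g_x-\bar g)\le L+1$. Now (\ref{first}) shows that $\E h(G_x)=O(tL)$ for every value $x$. Put $v_x=G_x(1-G_x)\le h(G_x)$. Then
\begin{equation}\label{price}
\E v_x=O(tL)\qquad\text{for every value } x .
\end{equation}

Next we bound the left side of (\ref{avg}). By convexity it is at least
\[
tq^2\,\E_x\E\big[\Phi_2'(G_x)(g_x-\tilde g)\big]=\frac{tq^2}2\,\E_{x,x'}\E\big[(\Phi_2'(G_x)-\Phi_2'(G_{x'}))(g_x-g_{x'})\big].
\]
Since $\Phi_2'(s)=\ln\frac s{1-s}$ and $G_x-G_{x'}=\rho(g_x-g_{x'})$,
\[
|\Phi_2'(G_x)-\Phi_2'(G_{x'})|=2\operatorname{arsinh}\frac{|G_x-G_{x'}|}{2\sqrt{v_xv_{x'}}}\ge2\ln\Big(1+\frac{\rho\,|g_x-g_{x'}|}{v_x+v_{x'}}\Big).
\]
The function $|u|\ln(1+|u|/v)$ is jointly convex and is decreasing in $v$. Put $d=|z_x-z_{x'}|$. By Jensen's inequality and (\ref{price}), the left side of (\ref{avg}) is at least
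\begin{equation}\label{lhs}
tq^2\,\E_{x,x'}\big[d\ln(1+\kappa d)\big],
\end{equation}
where $\kappa=c'/(tL)$ for an absolute constant $c'>0$. Thus $\ln\kappa=L-O(\ln L)$.

We turn to the right side of (\ref{avg}). By (\ref{B2}), the function $B_2(s)-2tLs^2-2t\Phi_2(s)$ is concave. We also have $\varphi(v)\le\frac32|v|\ln(1+|v|)$ for $v\ge-1$, so
\[
\Phi_2(\mu+u)-\Phi_2(\mu)-\Phi_2'(\mu)u=\mu\,\varphi\Big(\frac u\mu\Big)+(1-\mu)\,\varphi\Big(\frac{-u}{1-\mu}\Big)\le3|u|\ln\Big(1+\frac{|u|}V\Big).
\]
Note that $\E_x\xi_x^2=\frac12\E_{x,x'}d^2$ and $|q\xi_x|\le\E_{x'}d$. By Jensen's inequality, the right side of (\ref{avg}) is at most
\begin{equation}\label{rhs}
t\,\E_{x,x'}\big[Lq^2d^2+6d\ln(1+d/V)\big].
\end{equation}

It remains to compare (\ref{lhs}) and (\ref{rhs}). We have $0\le d\le0.9$. For large $L$, concavity gives
\[
\ln(1+\kappa d)\ge\frac d{0.9}\ln(1+0.9\kappa)\ge1.1\,Ld .
\]
For large $L$ we also have $(1+1/V)^{400}\le1+\kappa$. By convexity $(1+d/V)^{400}\le1+\kappa d$. Hence, whenever $d>0$,
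\[
Lq^2d+6\ln(1+d/V)\le\Big(\frac{10}{11}q^2+\frac6{400}\Big)\ln(1+\kappa d)<q^2\ln(1+\kappa d),
\]
where the last step uses $q\ge4/9$. Since $d>0$ with positive probability, (\ref{lhs}) is strictly larger than (\ref{rhs}). This contradicts (\ref{avg}) and proves Proposition~\ref{rigid}. \qed

\end{document}
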